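\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{loewner}{Theorem (L\"owner)}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\begin{document}
\title[Smale's coefficient problem]{Sharp bounds in Smale's coefficient problem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C10; 30C50, 30C62}
\begin{abstract}
Smale showed in 1981 that a polynomial $z+a_2z^2+\dots+a_dz^d$ has a
critical value $v$ with $|a_k|^{1/(k-1)}|v|\le 4$ for all $k$, and he asked
for the best constants. We determine them asymptotically. The best constant
in degree $d$ is $4-(2\pi^2+o(1))/\log d$, and for $k=2$ it is
$2-(8+o(1))/\log d$. We also treat every other fixed $k$, find the limit
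when $k\to\infty$ and $k/d$ converges, and show that for large $d$ the
constant $1$ is admissible exactly when $k\ge d-2$.
\end{abstract}
\maketitle

\section{Introduction and Results}
Smale \cite{Sm} based his complexity estimate for Newton's method on the
inequality $|a_k|^{1/(k-1)}\rho(p)\le4$. Here $p(z)=z+a_2z^2+\cdots$ is a
nonlinear polynomial, and $\rho(p)$ is the smallest modulus of a critical
value of $p$. He asked how far the constant can be lowered, both in general
and for $k=2$. For $2\le k\le d$ put
\[
K_{d,k}=\sup_{2\le\deg p\le d}|a_k|^{1/(k-1)}\rho(p),\qquad
K_d=\max_{2\le k\le d}K_{d,k}.
\]
Requiring $\deg p=d$ gives the same numbers, since the new critical values
created by adding $tz^d$ tend to $\infty$ as $t\to0$.

A theorem of L\"owner gives $K_{d,k}^{k-1}\le C_k$, where
$C_k=\frac1{k+1}\binom{2k}{k}$. The example $z-z^d/d$ gives
$K_{d,d}\ge(d-1)d^{-d/(d-1)}$, and Dubinin \cite{Du} proved that equality
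holds. This number tends to $1$, which made $1$ the natural candidate for the
best constant. For $k=2$ the candidate $(d-1)/(2d)$ fails for infinitely many
$d$, by work of Choi and Cheung. We take this from the account of Jatar and
Ng \cite{JN2}, who also raise the question whether the bound $2$ can be
lowered at all.

Smale's better known mean value problem concerns $\min|p(c)/c|$ over the
critical points $c$. Its conjectured constant $1$ was refuted in 2026 (see
\cite{AC}, \cite{JN1}, \cite{JN2}), and Goel \cite{Go} has shown that $4$ is
best possible there. Nearly extremal polynomials for that problem have an
inverse branch close to a Koebe function. So Goel's theorem, which we do not
use, implies $K_{d,k}^{k-1}\to C_k$ for fixed $k$. To our knowledge the
dependence of $K_d$ and $K_{d,k}$ on the degree has remained open apart from
Dubinin's case. Our main result is the following.

\begin{theorem}\label{MainThm}
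As $d\to\infty$,
\[
K_d=4-\frac{2\pi^2+o(1)}{\log d}.
\]
\end{theorem}

We can also describe the individual constants. Let $\mathbf K(r)$ be the
complete elliptic integral of the first kind with modulus $r$, and put
\[
\mu(r)=\frac\pi2\,\frac{\mathbf K(\sqrt{1-r^2})}{\mathbf K(r)},\qquad
\Lambda(\kappa)=4\inf_{0<r<1}r^{-1/\kappa}e^{-\mu(r)}\quad(0<\kappa\le1).
\]
With $\Lambda(0)=4$, the function $\Lambda$ decreases continuously from $4$
to $1$ on $[0,1]$.

\begin{theorem}\label{ProfileThm}
For all $2\le k\le d$ we have $K_{d,k}^{k-1}\le\Lambda(k/d)^k$. Moreover,
$K_{d,k}-\Lambda(k/d)\to0$ as $k\to\infty$, uniformly in $d\ge k$.
\end{theorem}

\begin{theorem}\label{FixedThm}
Fix $k\ge2$, and let $Q(x)=\sum_{j=1}^{k-1}jC_jx^{j-k-2}$. As $d\to\infty$,
\[
K_{d,k}^{k-1}=C_k-\frac{I_k^2+o(1)}{2\log d},\qquad
I_k=\int_{1/4}^\infty\sqrt{Q(x)}\,dx .
\]
\end{theorem}

For $k=2$ we have $Q(x)=x^{-3}$ and $I_2=4$, which gives the following.

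\begin{corollary}
$K_{d,2}=2-(8+o(1))/\log d$.
\end{corollary}

The constant $1$ survives for exactly three coefficients.

\begin{theorem}\label{OneThm}
For all sufficiently large $d$, we have $K_{d,k}\le1$ if and only if
$k\ge d-2$.
\end{theorem}

The obstacle to lower bounds is that an example must have \emph{all} its
critical values large. The next theorem removes this obstacle in every
degree. Let $\cU_d$ be the set of polynomials $p(z)=z+a_2z^2+\cdots$ of
degree at most $d$ whose inverse branch $\phi$ with $\phi(0)=0$ extends
holomorphically to the unit disk $\D$. No condition is imposed on the other
sheets.

\begin{theorem}\label{MoveThm}
For $2\le k\le d$ we have $K_{d,k}^{k-1}=\max_{p\in\cU_d}|a_k|$. The maximum
is attained by a polynomial whose critical values all lie on the unit circle.
\end{theorem}

The proof adapts the construction by which Geyer \cite{Ge} obtained harmonic
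polynomials of maximal valence. He composes a polynomial with a homeomorphism
that carries the critical values to the required places, and then straightens
the resulting topological polynomial. His target points are tied to the
critical points, so he needs the theorem of Thurston and Levy. Our target is a
fixed circle, so the measurable Riemann mapping theorem suffices, and we apply
the homeomorphism on all sheets but one. Combining such a deformation with the
maximum principle is an idea of Eremenko and Lempert \cite{EL}; see also
\cite{EH}. The remaining tools are classical. Lemniscates, harmonic measure
and Koebe's theorem are applied to the mean value problem in \cite{JN1}.

{\sc Remark.} Apart from Theorem \ref{MoveThm} and the inequality in Theorem
\ref{ProfileThm}, our results are asymptotic. We do not find the exact value
of $K_{d,k}$ for given $k<d$.

\section{Proof of Theorem \ref{MoveThm}}
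Let $\cS$ be the compact class of univalent functions $\phi(w)=w+\cdots$ in
$\D$. If $p\in\cU_d$, then $p\circ\phi=\mathrm{id}$, so $\phi\in\cS$. We call
$D=\phi(\D)$ the \emph{central sheet} of $p$. It is open and closed in
$p^{-1}(\D)$, so it is a component of that set. By Koebe's theorem it contains
the disk $|z|<1/4$, hence $|a_j|\le4^j$ for all $j$. It follows that $\cU_d$
is compact.

Let $A$ be the maximum of $|a_k|$ on $\cU_d$. It is positive, since
$z+tz^k\in\cU_d$ for small $t$. The quantity $|a_k|^{1/(k-1)}\rho(p)$ does not
change if $p$ is replaced by $p(sz)/s$, and $\rho(p)\ge1$ implies
$p\in\cU_d$. Thus $K_{d,k}^{k-1}\le A$, and it remains to find a maximizer
with all critical values on the unit circle.

Let $m(p)$ be the number of critical points $c$ with $|p(c)|\ne1$, counted
with multiplicity. Choose a maximizer $p$ for which $m(p)$ is least, and
suppose that it has a critical point $c$ whose value $v$ satisfies $|v|\ne1$.
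Note that $c\notin D$. Put $s=\bigl||v|-1\bigr|$, and for $\lambda\in\D$
define
\[
h_\lambda(w)=w+\lambda\max(s-|w-v|,0).
\]
This is the identity plus a contraction, so it is a homeomorphism of $\C$. It
fixes the unit circle pointwise and sends $v$ to $v+\lambda s$. Its Beltrami
coefficient is $-\lambda u/(2-\lambda\bar u)$, with $u=(w-v)/|w-v|$, in the
disk $|w-v|<s$, and is zero elsewhere. Now let
\[
f_\lambda=p\quad\text{on }D,\qquad
f_\lambda=h_\lambda\circ p\quad\text{on }\C\setminus D.
\]
Since $|p|=1$ on $\partial D$, the map $f_\lambda$ is locally Lipschitz. It
is a quasiregular topological polynomial of the same degree as $p$. Its
Beltrami coefficient vanishes on $D$, depends holomorphically on $\lambda$,
and has modulus at most $|\lambda|/(2-|\lambda|)<1$.

By the measurable Riemann mapping theorem with parameters \cite[Ch.~5]{AIM},
there are quasiconformal maps $\psi_\lambda$ of $\C$ with this Beltrami
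coefficient, depending holomorphically on $\lambda$. They are conformal on
$D$, and we normalize them by $\psi_\lambda(0)=0$, $\psi_\lambda'(0)=1$. Then
$p_\lambda=f_\lambda\circ\psi_\lambda^{-1}$ is a polynomial with inverse
branch $\psi_\lambda\circ\phi$. Hence $p_\lambda\in\cU_d$, its coefficients
are holomorphic in $\lambda$, and $p_0=p$. By the maximum principle
$a_k(p_\lambda)$ is constant, so every $p_\lambda$ is a maximizer. Also
$m(p_\lambda)=m(p)$, because $|f_\lambda|=1$ exactly where $|p|=1$, and at all
other points $f_\lambda$ and $p$ have the same local degree.

Choose $\lambda_n\in\D$ with $|v+\lambda_ns|\to1$ such that $p_{\lambda_n}$
converges to some $p^*\in\cU_d$. Then $p^*$ is a maximizer. By Hurwitz's
theorem, $p_{\lambda_n}$ has $m(p^*)$ critical points whose values stay away
from the unit circle as $n\to\infty$. The critical point
$\psi_{\lambda_n}(c)$ is not among them, yet it is counted in
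$m(p_{\lambda_n})$. So $m(p^*)<m(p)$, a contradiction.\qed

\section{Growth and Approximation}
The Koebe function $\phi_0(w)=w/(1+w)^2$ maps $\D$ onto
$\C\setminus[1/4,\infty)$. Its inverse is $F_0(z)=\sum_{j\ge1}C_jz^j$, with
radius of convergence $1/4$. We will use the following result from \cite{Lo}.

\begin{loewner}
If $\phi\in\cS$ and $\phi^{-1}(z)=z+a_2z^2+\cdots$, then $|a_k|\le C_k$.
Equality for some $k\ge2$ holds only if $\phi$ is a rotation of $\phi_0$.
\end{loewner}

A ring domain conformally equivalent to $1<|z|<R$ has \emph{modulus}
$\log R$. The modulus of $\D\setminus[0,r]$ is $\mu(r)$. The function $\mu$
decreases from $\infty$ to $0$, and it satisfies (see \cite[Ch.~5]{AVV})
\begin{gather}
\mu(r)<\log\frac4r,\qquad \mu(r)=\log\frac4r-\frac{r^2}4+O(r^4)\quad(r\to0),
\label{mu0}\\
\mu(e^{-\delta})\sim\frac{\pi^2}{2\log(1/\delta)}\quad(\delta\to0),\qquad
\mu'(r)=-\frac{\pi^2}{4r(1-r^2)\mathbf K(r)^2}.\label{mu1}
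\end{gather}
Throughout we write
\[
x_r=\tfrac14e^{\mu(r)},\qquad \delta_d=(\log d)^2/d.
\]

Given a bounded simply connected domain $D\ni0$, let $\Omega$ be the component
of $\widehat\C\setminus\overline D$ that contains $\infty$. Let $\Phi$ map
$\Omega$ conformally onto $|\zeta|>1$, fixing $\infty$, and let
$\Psi=\Phi^{-1}$. Put $g=\log|\Phi|$ on $\Omega$ and $g=0$ elsewhere. If a
polynomial $T$ of degree at most $n$ satisfies $|T|\le1$ on $D$, then
$|T|\le e^{ng}$ everywhere, by the maximum principle. For finite $z\in\Omega$,
let $\gamma_z$ be the arc from $z$ to $\infty$ which $1/\Phi$ maps to a radial
segment. The ring $\Omega\setminus\gamma_z$ has modulus $\mu(e^{-g(z)})$.

\begin{claim}\label{Growth}
Let $D$ have conformal radius $1$ at $0$, and let $0<r<1$. Then
$g(z)\le\log(1/r)$ for $|z|\le x_r$. Consequently, if $T=\sum c_jz^j$ has
degree at most $n$ and $|T|\le1$ on $D$, then $|c_j|\le r^{-n}x_r^{-j}$.
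\end{claim}

{\sc Proof.} We may assume $z\in\Omega$. The simply connected domain
$\C\setminus\gamma_z$ omits $z$, so its conformal radius at $0$ is at most
$4|z|\le e^{\mu(r)}$. It contains the disjoint sets $D$ and
$\Omega\setminus\gamma_z$, and the ring separates $D$ from $\gamma_z$. By
Gr\"otzsch's inequality, the logarithm of this conformal radius is at least
$\mu(e^{-g(z)})$. Hence $e^{-g(z)}\ge r$. Cauchy's estimate gives the second
assertion.\qed

Let $T_n$ be the $n$-th Faber polynomial of $D$, that is, the polynomial part
of $\Phi^n$ at $\infty$. We use two standard facts \cite{Su}. First,
\[
\frac{\zeta\Psi'(\zeta)}{\Psi(\zeta)-z}=\sum_{n\ge0}T_n(z)\zeta^{-n}
\qquad(z\notin\Omega,\ |\zeta|>1).
\]
Second, a function that is holomorphic and bounded by $M$ on $\{g<\delta\}$
has an expansion $\sum\alpha_nT_n$ there, with $|\alpha_n|\le Me^{-n\delta}$.

\begin{claim}\label{Faber}
For $n\ge1$ we have $|T_n|\le9n$ on $\C\setminus\Omega$ and
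$|T_n-\Phi^n|\le10n$ on $\Omega$.
\end{claim}

{\sc Proof.} For $z\notin\Omega$ the function $f(w)=1/(\Psi(1/w)-z)$ is
univalent in $\D$, and $wf'(w)/f(w)=\sum T_n(z)w^n$. By the distortion theorem
this sum is at most $2n+1$ in modulus on $|w|=n/(n+1)$. So
$|T_n(z)|\le e(2n+1)\le9n$. The second bound follows from the maximum
principle in $\Omega$.\qed

All our lower bounds come from the next claim, which rests on Theorem
\ref{MoveThm}.

\begin{claim}\label{Transfer}
Let $F(z)=z+\sum_{j\ge2}f_jz^j$ map a Jordan domain $D$ conformally onto $\D$.
Suppose that $F$ extends holomorphically to $\{g<\delta_d\}$, with $|F|\le M$
there. If $d\ge d_0(M)$ and $2\le k\le d$, then
\begin{equation}\label{LowA}
K_{d,k}^{k-1}\ge(1-12/d)^{k-1}\bigl(|f_k|-4^k/d\bigr).
\end{equation}
Moreover, if $T=\sum c_jz^j$ has degree at most $d$ and $|T|\le1$ on $D$, then
\begin{equation}\label{LowB}
K_{d,k}^{k-1}\ge(1-12/d)^{k-1}|c_k|/d.
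\end{equation}
\end{claim}

{\sc Proof.} Let $P=\sum b_jz^j$ be any polynomial of degree at most $d$ with
$|P-F|\le\eta<1/6$ on $D$. The function $(P-b_0)\circ F^{-1}$ fixes $0$ and
differs from the identity by at most $2\eta$ on $\D$. So $|b_1-1|\le2\eta$ by
the Schwarz lemma. By Rouch\'e's theorem, $P-b_0$ takes each value of modulus
less than $s=1-2\eta$ exactly once in $D$. Therefore $(P(sz/b_1)-b_0)/s$
belongs to $\cU_d$. Its $k$-th coefficient is $b_ks^{k-1}b_1^{-k}$, and
Theorem \ref{MoveThm} gives
\[
K_{d,k}\ge\frac{1-2\eta}{(1+2\eta)^2}|b_k|^{1/(k-1)}
\ge(1-6\eta)|b_k|^{1/(k-1)}.
\]
Let $P_0$ be the Faber series of $F$, truncated at degree $d$. On $D$ we have
\[
|P_0-F|\le9M\sum_{n>d}ne^{-n\delta_d}\le36M\delta_d^{-2}e^{-d\delta_d/2}\le1/d
\]
for $d\ge d_0(M)$. As $D$ contains the disk $|z|<1/4$, the $k$-th coefficients
of $P_0$ and $F$ differ by at most $4^k/d$. Taking $P=P_0$ gives \eqref{LowA}.
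For one choice of sign, the $k$-th coefficient of $P=P_0\pm T/d$ has modulus
at least $|c_k|/d$. This gives \eqref{LowB}.\qed

\begin{claim}\label{Model}
Let $U\ni0$ be a Jordan domain with $\overline U\subset\D$, symmetric in the
real axis. Let $D=\phi_0(U)$ and $\delta=g(1/4)$. Then
$\D\setminus\overline U$ has modulus $\mu(e^{-\delta})$, and
$\{g<\delta\}\subset\phi_0(\D)$.
\end{claim}

{\sc Proof.} The map $1/\Phi$ transforms complex conjugation into reflection
in a diameter of $\D$. Hence $\gamma_{1/4}=[1/4,\infty]$, and $g\ge\delta$ on
this arc. Finally, $\phi_0$ maps $\D\setminus\overline U$ onto
$\Omega\setminus\gamma_{1/4}$.\qed

In particular, put $q=e^{-\mu(r)}$ and $D_r=q^{-1}\phi_0(q\D)$. This domain
has conformal radius $1$, and its Green function satisfies
$g(x_r)=\log(1/r)$. Its Riemann map $F_0(qz)/q$ is holomorphic and bounded by
$1/q$ on $\{g<\log(1/r)\}$.

\section{Proofs of Theorems \ref{MainThm} and \ref{ProfileThm}}
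Applying Claim \ref{Growth} to the central sheet of a polynomial in $\cU_d$,
we get
\begin{equation}\label{Upper}
K_{d,k}^{k-1}\le r^{-d}\bigl(4e^{-\mu(r)}\bigr)^k\qquad(0<r<1).
\end{equation}

{\sc Proof of Theorem \ref{MainThm}.} Put $L=\log d$ and $k_0=L\sqrt{\log L}$.
For $k>k_0$, inequality \eqref{Upper} with $r=e^{-1/d}$ gives
\[
\log\frac{K_{d,k}}4\le-\mu(e^{-1/d})+\frac{\log(4e)}{k-1}
\le-\frac{\pi^2+o(1)}{2L},
\]
uniformly in $k$. For $k\le k_0$ we use L\"owner's theorem and the bound
$C_k\le4^{k-1}k^{-1/2}$. For large $d$ they give
\[
\log\frac{K_{d,k}}4\le-\frac{\log k}{2k}\le-\frac{\sqrt{\log L}}{2L},
\]
which is stronger. This proves the upper bound.

For the lower bound take $r=e^{-\delta_d}$ and $D=D_r$. Then $x_r\to1/4$, and
Claim \ref{Transfer} applies with $M=2$ for large $d$. Let
$T=T_d/(9d)=\sum c_jz^j$. By Claim \ref{Faber}, $|T|\le1$ on $D$, and
\[
|T(x_r)|\ge\frac{e^{L^2}-10d}{9d}\ge d^3
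\]
for large $d$. So $|c_k|x_r^k\ge d$ for some $k\le d$. Since $|c_0|\le1$,
$|c_1|\le4$ and $x_r<1$, we have $k\ge2$ and $|c_k|/d\ge x_r^{-(k-1)}$. Now
\eqref{LowB} and \eqref{mu1} give
\[
K_d\ge\Bigl(1-\frac{12}d\Bigr)4e^{-\mu(r)}=4-\frac{2\pi^2+o(1)}{L}.\qed
\]

{\sc Proof of Theorem \ref{ProfileThm}.} The inequality is \eqref{Upper},
optimized over $r$. For the limit, define a function $G$ on $(-\log4,\infty)$
by $G(\log x_r)=\log(1/r)$. Then
\[
\log\Lambda(\kappa)=\inf_t\Bigl(\frac{G(t)}\kappa-t\Bigr),\qquad
G'(\log x_r)=\frac4{\pi^2}(1-r^2)\mathbf K(r)^2.
\]
The expression
\[
\sqrt{1-r^2}\,\mathbf K(r)=\int_0^{\pi/2}
\Bigl(\frac{1-r^2}{1-r^2\sin^2\theta}\Bigr)^{1/2}d\theta
\]
decreases strictly from $\pi/2$ to $0$ as $r$ goes from $0$ to $1$. So $G'$
increases strictly from $0$ to $1$. For $0<\kappa<1$ the infimum is therefore
attained at the point $t_\kappa$ with $G'(t_\kappa)=\kappa$, and $\Lambda$ is
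continuous and decreasing on $(0,1)$. Since
$-t_\kappa\le\log\Lambda(\kappa)\le\log4$, it is continuous at $0$. By
\eqref{mu0} we have $\Lambda\ge1=\Lambda(1)$. As an infimum of continuous
functions $\Lambda$ is upper semicontinuous, so it is also continuous at $1$.

It now suffices to prove that $\liminf K_{d,k}\ge\Lambda(\kappa)$ whenever
$k\to\infty$ and $k/d\to\kappa\in[0,1]$. The constants $K_{d,k}$ do not
decrease with $d$. So the case $\kappa=0$ follows from the case
$0<\kappa<1$, and the case $\kappa=1$ follows from the example $z-z^k/k$.

Let $0<\kappa<1$, write $t=t_\kappa=\log x_r$, and take $D=D_r$. Fix a small
$\beta>0$, put $n=\lfloor(1-\beta)d\rfloor$, and write
$T_n/(9n)=\sum c_jz^j$. Evaluating at $x_r$ and using Claim \ref{Faber}, we
find an index $j\le n$ with
\[
\log|c_j|\ge nG(t)-jt-O(\log n).
\]
On the other hand, Claim \ref{Growth} gives $\log|c_j|\le nG(s)-js$ for every
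$s$. So each limit point $\alpha$ of $j/n$ satisfies
$G(s)-G(t)\ge\alpha(s-t)$ for all $s$, which forces $\alpha=G'(t)=\kappa$.
Thus $k-j=\beta\kappa d+o(d)$, and $0\le k-j\le d-n$ for large $d$.

Let $R=\max_{\overline D}|z|$. The polynomial $T=(z/R)^{k-j}T_n/(9n)$ has
degree at most $d$ and is bounded by $1$ on $D$. Its $k$-th coefficient is
$c_jR^{j-k}$. From \eqref{LowB} we obtain
\[
\liminf\log K_{d,k}\ge(1-\beta)\Bigl(\frac{G(t)}\kappa-t\Bigr)-\beta\log R.
\]
Letting $\beta\to0$ completes the proof.\qed

\section{Proof of Theorem \ref{FixedThm}}
In this section $k$ is fixed, and constants may depend on it. For the lower
bound we thicken the Koebe slit by a suitable profile. For the upper bound we
show that the complement of the central sheet has a definite area, and that
compressing this area increases $a_k$.

{\sc The lower bound.} Let $h$ be a positive even trigonometric polynomial,
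and let $H$ be the real polynomial with $\re H(e^{i\theta})=h(\theta)$. For
small $\epsilon>0$ the map $\omega_\epsilon(w)=we^{-\epsilon H(w)}$ is
univalent in $|w|<3$, and its inverse is defined and bounded by $2$ on $\D$.
The domain $U=\omega_\epsilon(\D)$ satisfies the hypotheses of Claim
\ref{Model}. The function
\[
F_\epsilon(z)=\omega_\epsilon^{-1}\bigl(F_0(e^{-\epsilon H(0)}z)\bigr)=z+\cdots
\]
maps $e^{\epsilon H(0)}\phi_0(U)$ conformally onto $\D$. It is holomorphic and
bounded by $2$ on $e^{\epsilon H(0)}\phi_0(\D)$.

We first compute its $k$-th coefficient $f_k$. Put $w=F_0(z)$ and
$x=\phi_0(e^{i\theta})=1/(4\cos^2(\theta/2))$. Then
\[
zF_0'(z)=w\frac{1+w}{1-w},\qquad\Bigl(\frac{1-w}{1+w}\Bigr)^2=1-4z,
\]
and $1-2w\cos\theta+w^2=(1+w)^2(1-z/x)$. Since $h$ is even,
\[
H(w)=\frac1{2\pi}\int_{-\pi}^\pi
\frac{1-w^2}{1-2w\cos\theta+w^2}\,h(\theta)\,d\theta .
\]
It follows that for small $z$
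\begin{align*}
\partial_\epsilon F_\epsilon(z)\big|_{\epsilon=0}
&=wH(w)-H(0)zF_0'(z)\\
&=-\frac{zF_0'(z)}{2\pi}\int_{-\pi}^\pi(4x-1)\frac{z/x}{1-z/x}\,
h(\theta)\,d\theta.
\end{align*}
Comparing coefficients gives
\begin{equation}\label{Variation}
f_k=C_k-\frac\epsilon{2\pi}\int_{-\pi}^\pi Rh\,d\theta+O(\epsilon^2),\qquad
R(\theta)=(4x-1)x^2Q(x).
\end{equation}
Here $R$ is a polynomial in $1/x$, so it is continuous in $\theta$. Since
$(dx/d\theta)^2=(4x-1)x^2$, we have $\int_{-\pi}^\pi\sqrt R\,d\theta=2I_k$.

Next we estimate the modulus of $\D\setminus\overline U$. The curve
$\partial U$ has the equation $\log(1/|w|)=\epsilon h_\epsilon(\arg w)$, where
$h_\epsilon\to h$ in $C^1$. The function
$\log(1/|w|)/(\epsilon h_\epsilon(\arg w))$ has boundary values $0$ and $1$ on
the ring, and its Dirichlet integral is $(1+o(1))\epsilon^{-1}J$, where
$J=\int_{-\pi}^\pi d\theta/h$. By Dirichlet's principle the modulus is at
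least $(1+o(1))2\pi\epsilon/J$. Fix $\beta>0$ and choose
\[
\epsilon=(1+\beta)\frac{\pi J}{4\log d}.
\]
By \eqref{mu1} the modulus then exceeds $\mu(e^{-\delta_d})$ for large $d$.
Claim \ref{Model} shows that Claim \ref{Transfer} applies to $F_\epsilon$ with
$M=2$. Combining \eqref{LowA} and \eqref{Variation}, and letting $\beta\to0$,
we get
\[
\limsup_{d\to\infty}\,\bigl(C_k-K_{d,k}^{k-1}\bigr)\log d
\le\frac18\int_{-\pi}^\pi Rh\,d\theta\int_{-\pi}^\pi\frac{d\theta}h.
\]
Let $h$ tend uniformly to $(R+\eta)^{-1/2}$, and then let $\eta\to0$. The
right side tends to $(2I_k)^2/8=I_k^2/2$.

{\sc The upper bound.} For each $d$ choose $p\in\cU_d$ with
$a_k=K_{d,k}^{k-1}$, which is possible after a rotation. Let $\phi$ be its
inverse branch and $D$ its central sheet. We work along a subsequence on which
$(C_k-a_k)\log d$ tends to its lower limit and $\phi$ converges. We have just
seen that $a_k\to C_k$. By L\"owner's theorem, after a further rotation by a
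$(k-1)$-th root of unity, $\phi\to\phi_0$. In particular $a_j\to C_j$ for each
$j$, and every compact subset of $\phi_0(\D)$ eventually lies in $D$.

Fix $1/4<\xi_1<\xi_2$, and put
\[
E=\Omega\cap\{\xi_1<|z|<\xi_2\},\qquad f(z)=\sqrt{Q(|z|)},\qquad
I=\int_{\xi_1}^{\xi_2}\sqrt{Q(x)}\,dx.
\]
The sets $E$ shrink to the segment $[\xi_1,\xi_2]$, so their area $|E|$ tends
to $0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
inner product of $L^2(E)$. Note that $\|f\|^2$ is comparable to $|E|$.

\begin{claim}\label{Area}
$\|f\|^2\ge(\pi+o(1))I^2/\log d$.
\end{claim}

{\sc Proof.} No subsequence of the polynomials $p$ is bounded on $|z|<\xi_1$,
since a limit function would continue $F_0$ to this disk. So for large $d$
there is a point $z_0$ with $|z_0|<\xi_1$ and $|p(z_0)|\ge e$. Then
$g(z_0)\ge1/d$, and the ring $\Omega\setminus\gamma_{z_0}$ has modulus
$m\ge\mu(e^{-1/d})$.

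A Jordan curve in this ring that separates its boundary components has $D$
inside and $z_0$ outside. So it meets the segment $[0,z_0]$. It also reaches
beyond $|z|=\xi_2$, because $-2\xi_2\in D$ for large $d$. Hence it crosses the
annulus $\xi_1<|z|<\xi_2$ at least twice, and its length in the metric
$f\chi_E|dz|$ is at least $2I$. These curves have extremal length $2\pi/m$.
Thus $4I^2\le2\pi\|f\|^2/m$, and \eqref{mu1} gives the claim.\qed

\begin{claim}\label{Gain}
For each fixed $0<t<1$ we have $C_k-a_k\ge(t+o(1))\|f\|^2/(2\pi)$.
\end{claim}

{\sc Proof.} Let $B$ be the Beurling transform compressed to $L^2(E)$. It has
norm at most $1$, and we put $W=(\mathrm{id}-tB)^{-1}$. The principal solution
of $\psi_{\bar z}=t\chi_E\psi_z$ is the homeomorphism \cite[Ch.~5]{AIM}
\[
\psi(z)=z+\frac1\pi\int_E\frac{\sigma(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
\sigma=tW1.
\]
By the Cauchy--Schwarz inequality, $\int_E|\sigma|\,dA\le t|E|/(1-t)$. So the
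numbers $s_n=\pi^{-1}\int_E\sigma\zeta^{-n-1}dA$ are $O(|E|)$, and
$\psi(z)=z-\sum_{n\ge0}s_nz^n$ near $0$.

The map $\tilde\psi=(\psi-\psi(0))/\psi'(0)$ is conformal on $D$, so
$\tilde\psi\circ\phi\in\cS$. The inverse of this function is
$p\circ\tilde\psi^{-1}$. Up to an error $O(|E|^2)$ in each coefficient, we
have $\tilde\psi^{-1}(z)=z+\sum_{n\ge2}s_nz^n$. Hence the $k$-th coefficient
of $p\circ\tilde\psi^{-1}$ is
\[
a_k+\sum_{j=1}^{k-1}ja_js_{k+1-j}+O(|E|^2)
=a_k+\frac1\pi\int_E\sigma f^2\,dA+o(|E|).
\]
Here we used that $a_j\to C_j$ and that $Q(\zeta)=f(\zeta)^2+o(1)$ uniformly
on $E$. By L\"owner's theorem the real part of this coefficient is at most
$C_k$.

It remains to estimate the integral. Since $f$ is Lipschitz on the annulus,
the commutator $fB-Bf$ has a kernel of size $O(1/|z-\zeta|)$. By Schur's test
its norm is $O(|E|^{1/2})$. So $fW-Wf=tW(fB-Bf)W$ has norm $o(1)$, and
\[
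\int_E\sigma f^2\,dA=t\langle fW1,f\rangle=t\langle Wf,f\rangle+o(|E|).
\]
For $u=Wf$ we have $\|u-f\|=t\|Bu\|\le\|u\|$. Squaring gives
$\re\langle u,f\rangle\ge\|f\|^2/2$, which proves the claim.\qed

By Claims \ref{Area} and \ref{Gain}, the lower limit of $(C_k-a_k)\log d$ is
at least $tI^2/2$. Letting $t\to1$, $\xi_1\to1/4$ and $\xi_2\to\infty$
finishes the proof of Theorem \ref{FixedThm}.\qed

\section{Proof of Theorem \ref{OneThm}}
We first consider $k\le d-3$. Put $b=d^{-1/2}$. The function
$F(z)=z/(1+bz)$ maps the disk $D=\{|(1-b^2)z-b|<1\}$ onto $\D$, and for large
$d$ it is bounded by $3$ on $\{g<\delta_d\}$. The polynomial
$T(z)=((1-b^2)z-b)^d$ is bounded by $1$ on $D$, and
\[
|c_{d-3}|=\binom d3b^3(1-b^2)^{d-3}\sim\frac{d^{3/2}}{6e}.
\]
By \eqref{LowB}, $K_{d,d-3}^{d-4}\to\infty$. So there is $k_1$ such that
$K_{d,k}\ge K_{k+3,k}>1$ whenever $k_1\le k\le d-3$. For the finitely many
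$k<k_1$, Theorem \ref{FixedThm} gives $K_{d,k}>1$ once $d$ is large.

Now let $k\ge d-2$ and $p\in\cU_d$. Replacing $p$ by $p(sz)/s$ and letting $s$
increase to $1$, we may assume that the central sheet $D$ is bounded by an
analytic Jordan curve which $p$ maps bijectively onto the unit circle. The
function
\[
u(\zeta)=\zeta^{1-d}\,p'(\Psi(\zeta))\,\Psi'(\zeta)
\]
is then holomorphic in $|\zeta|\ge1$, including $\infty$, and the mean of
$|u|$ over the unit circle is $1$. Its coefficients are therefore at most $1$
in modulus, and $|u|\le1/(1-r)$ on $|\zeta|=1/r$.

Since $D$ is the image of a function in $\cS$, its area is at least $\pi$. By
the area theorem, the leading coefficient of $\Psi$ has modulus at least $1$,
and $|\Psi'|\ge1-O(r^2)$ on $|\zeta|=1/r$, with an absolute constant. Thus
$|p'|\le(1+O(r))r^{1-d}$ on the curve $g=\log(1/r)$, and hence inside it. By
Claim \ref{Growth} this bound holds for $|z|\le x_r$. Cauchy's estimate and
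\eqref{mu0} now give
\[
k|a_k|\le(1+O(r))\,r^{1-d}x_r^{1-k}
=(1+O(r))\,r^{k-d}\exp\Bigl(\frac{(k-1)r^2}4+O(kr^4)\Bigr).
\]
Take $r=2/\sqrt d$. Then $r^{k-d}\le d/4$, and so $|a_k|\le e/4+o(1)$,
uniformly for $p\in\cU_d$. Since $e<4$, we conclude that $K_{d,k}<1$ for large
$d$.\qed

\end{document}
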